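# Simultaneous collapse by a cut rule for words

Claude

*Autonomous unpublished manuscript*

## Short proofs for Krull dimension and relative Krull dimension

**Abstract.** Coquand and Lombardi showed that algebraic identities govern the existence of chains of prime ideals, and deduced that the constructive and classical definitions of Krull dimension agree. We give a shorter proof, for commutative rings and distributive lattices together. A partially specified chain is read as a word acting on ideals, and one small computation gives a cut rule at every position of every word. Simultaneous collapse, saturation and the formal Nullstellensatz follow. So does, constructively, the inequality $1+\dim B\le(1+\dim A)(1+\dim B/A)$.

MSC: 13C15, 03F65, 13A15, 06D05.

Key words: Krull dimension, simultaneous collapse, distributive lattices, constructive mathematics.

### Foreword

This note concerns the article [CL] of Coquand and Lombardi. Its main result is the agreement of the two definitions of dimension, which is a special case of its theorem on arbitrary partially specified chains. We prove that theorem in full, including its constructive part. We also prove what [CL] singles out as the main theorem on extensions. No result of [CL] is assumed.

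| Statement | Theorems of [CL] | Here |
|---|---|---|
| Simultaneous collapse | 1.19(1), 2.19(3) | 1.5 |
| Formal Nullstellensatz for chains | 1.22, 2.22 | 1.6 |
| Agreement of the two definitions | 1.26, 2.24 | 1.8 |
| Certificates and saturation | 1.19(2), 2.19(1, 2) | 1.3, 1.10 |
| Relative Nullstellensatz and basic inequality | 5.6, 5.7 | 2.2, 2.4 |

The applications in [CL] to polynomial rings, Going Up and Going Down are not revisited.

### Contents

Introduction
1. Constructive Krull dimension of rings and distributive lattices
2. Relative Krull dimension

Annex: the compactness theorem

## Introduction

The constructive theory of Krull dimension comes from work of Joyal [J], Español [E], Cederquist and Coquand [CC], and Lombardi [L]. In place of a chain of primes $P_0\subseteq\dots\subseteq P_\ell$, it considers a set of requirements $x\in P_i$ and $x\notin P_i$. The requirements *collapse* when an identity of a prescribed shape refutes them. The main difficulty is to show that collapse survives an argument by cases: if adding $x\in P_i$ causes a collapse, and so does adding $x\notin P_i$, then there was a collapse already.

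We work in Bishop's constructive mathematics and assume no equality test. The only outside result used is the compactness theorem for propositional logic, stated in the annex. Every statement that needs it, or needs classical logic, says so.

The note is organized as follows.

**Constructive Krull dimension of rings and distributive lattices.** In Section 1, the requirement "$x$ is in" acts on an ideal by adding $x$, and "$x$ is out" acts by saturating at $x$. This reading has two close antecedents. One is the iterated boundary ideals of [CLR] and [LQ, Chapter XIII]. The other is the formula $1=u_\ell\to(j_\ell\vee(\cdots(u_0\to j_0)))$ of [CL03] for collapse in a Heyting algebra. The step taken here is to allow arbitrary words in the two operations and to prove the argument by cases directly for words.

**Relative Krull dimension.** In Section 2 we divide a long sequence into blocks and argue by cases at the two ends of each block. The basic inequality then reduces to an inspection of signs.

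**Conclusion.** The proofs rest on two rules, weakening and cut. They use no quotient, localization or auxiliary lattice, and no separate argument for lattices.

## 1. Constructive Krull dimension of rings and distributive lattices

Let $R$ be a commutative ring or a distributive lattice with $0$ and $1$. In a lattice we write $x+y$ for $x\vee y$ and $xy$ for $x\wedge y$. In both cases an ideal is a subset that contains $0$ and is stable under sums and under multiplication by elements of $R$. A *detachable prime* is an ideal with decidable membership whose complement is a multiplicative monoid.

We write $\langle X\rangle$ for the ideal and $\mathcal M(X)$ for the multiplicative monoid generated by $X\subseteq R$.

### 1.1 Partially specified chains and words

**Definition 1.1** ([CL]).

- An *idealistic chain* is a list $\mathcal C=((J_0,U_0),\dots,(J_\ell,U_\ell))$ of pairs of subsets of $R$. We call the pairs its *links*.
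- A *refinement* of $\mathcal C$ is obtained by enlarging these subsets.
- To add the *condition* $x\in P_i$ is to put $x$ in $J_i$. To add the *opposite* condition $x\notin P_i$ is to put $x$ in $U_i$.

**Definition 1.2** (Words and collapse). A *letter* is a symbol $X^+$ or $X^-$ with $X\subseteq R$. We write $x^\pm$ for $\{x\}^\pm$. Letters send ideals to ideals by
$$I\cdot X^+=I+\langle X\rangle,\qquad I\cdot X^-=\{z\in R\mid uz\in I\text{ for some }u\in\mathcal M(X)\}.$$
A *word* is a finite sequence of letters, applied from left to right. A word $w$ *collapses* if $1\in\langle0\rangle\cdot w$. The chain $\mathcal C$ is identified with the word
$$J_0^+U_0^-\,J_1^+U_1^-\cdots J_\ell^+U_\ell^-.$$

A single link $(J,U)$ collapses exactly when $\langle J\rangle$ meets $\mathcal M(U)$. In particular $x^+x^-$ collapses.

**Lemma 1.3** (Certificates). *The chain $\mathcal C$ collapses if and only if there are $u_i\in\mathcal M(U_i)$, $j_i\in\langle J_i\rangle$ and $y_i\in R$ such that*
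$$y_0=0,\qquad u_iy_{i+1}=y_i+j_i\quad(0\le i\le\ell),\qquad y_{\ell+1}=1.\tag{1}$$
*In particular, a collapse uses only finitely many elements of the $J_i$ and $U_i$.*

*Proof.* By definition, $y\in I\cdot J_i^+U_i^-$ means that $uy=y'+j$ for some $u\in\mathcal M(U_i)$, $y'\in I$ and $j\in\langle J_i\rangle$. Apply this to each link, starting from the last. ∎

In a ring, eliminating the $y_i$ and changing the signs of the $j_i$ turns (1) into the identity that defines collapse in [CL]:
$$u_0\big(u_1(\cdots(u_\ell+j_\ell)+\cdots)+j_1\big)+j_0=0.$$

In a lattice, ideals are closed downwards, so the middle equations of (1) can be replaced by $u_i\wedge y_{i+1}\le y_i\vee j_i$. For a finite chain one can then take $u_i=\bigwedge U_i$ and $j_i=\bigvee J_i$, which gives the inequalities of [CL, Theorem 2.19]. The definition of collapse for lattices in [CL] is phrased through saturation, and Theorem 1.10 shows that it agrees with ours.

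### 1.2 Simultaneous collapse and the formal Nullstellensatz

**Lemma 1.4** (Weakening). *A word that collapses still does so after letters are inserted or their subsets are enlarged.*

*Proof.* The ideal $I\cdot X^\pm$ contains $I$, and it grows with $I$ and with $X$. ∎

**Theorem 1.5** (Simultaneous collapse). *Let $x\in R$.*

1. *(Cut) Let $v,w$ be words. If $v\,x^+w$ and $v\,x^-w$ collapse, then $vw$ collapses.*
2. *If a chain $\mathcal C$ collapses after adding $x\in P_i$, and also after adding $x\notin P_i$, then $\mathcal C$ collapses.*

*Proof.* 1. Consider the following property of three ideals $\mathfrak a,\mathfrak b,\mathfrak c$:
$$\text{for all }s\in\mathfrak a\text{ and }t\in\mathfrak b,\text{ some power of }st\text{ lies in }\mathfrak c.\tag{$*$}$$

Put $I=\langle0\rangle\cdot v$. Then $(*)$ holds for $(I\cdot x^+,\ I\cdot x^-,\ I)$. Indeed, if $s\in I+rx$ and $x^nt\in I$ with $n\ge1$, then $(st)^n\in I+(rxt)^n\subseteq I$.

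The property persists when the same letter is applied to all three ideals.

- For $X^+$: if $(st)^k\in\mathfrak c$ and $p,q\in\langle X\rangle$, then $((s+p)(t+q))^k\in\mathfrak c+\langle X\rangle$.
- For $X^-$: if $us\in\mathfrak a$ and $u't\in\mathfrak b$ with $u,u'\in\mathcal M(X)$, then some $(uu')^k(st)^k$ lies in $\mathfrak c$. So $(st)^k\in\mathfrak c\cdot X^-$.

Hence $(*)$ holds for $(I\cdot x^+w,\ I\cdot x^-w,\ I\cdot w)$. Take $s=t=1$.

2\. Adding $x$ to $J_i$, or to $U_i$, has the same effect on ideals as inserting $x^+$, or $x^-$, between $J_i^+$ and $U_i^-$. ∎

Both statements can be iterated. If finitely many elements are inserted at given places of a word, and every choice of signs gives a collapse, then the original word collapses. Likewise, a chain collapses if it does so for every way of deciding a given finite list of conditions. We refer to this as *repeated cuts*.

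**Theorem 1.6** (Formal Nullstellensatz for chains). *Assume the compactness theorem. For an idealistic chain $\mathcal C$, the following are equivalent.*

- *(a) There are detachable primes $P_0\subseteq\dots\subseteq P_\ell$ with $J_i\subseteq P_i$ and $U_i\cap P_i=\emptyset$ for all $i$.*
- *(b) $\mathcal C$ does not collapse.*

*Proof.* (a)⇒(b). If $I\subseteq P_i$, then $I\cdot J_i^+U_i^-\subseteq P_i$. Hence $\langle0\rangle\cdot\mathcal C\subseteq P_\ell$, and $1\notin P_\ell$.

(b)⇒(a). Take the expressions "$x\in P_i$" as propositional atoms. Let $\mathcal T$ consist of the formulas $\neg(c_1\wedge\dots\wedge c_r)$, where $c_1,\dots,c_r$ are conditions whose addition makes $\mathcal C$ collapse. If $\mathcal T$ were inconsistent, every way of deciding some finite list of atoms would make $\mathcal C$ collapse. By repeated cuts, $\mathcal C$ itself would collapse. So $\mathcal T$ has a model.

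The model gives detachable subsets $P_i$, with complements $S_i$. The chain with links $(J_i\cup P_i,\ U_i\cup S_i)$ does not collapse, since a collapse would use only finitely many conditions, all true in the model. By weakening, none of its links collapses:
$$\langle J_i\cup P_i\rangle\cap\mathcal M(U_i\cup S_i)=\emptyset.$$
These disjoint sets contain the complementary sets $P_i$ and $S_i$, so they are equal to them. Thus $P_i$ is a prime that contains $J_i$ and avoids $U_i$. Finally, no $x$ lies in $P_i\cap S_{i+1}$, because $x^+x^-$ collapses. So $P_i\subseteq P_{i+1}$. ∎

### 1.3 Singular sequences and Krull dimension

**Definition 1.7.** A sequence $(x_1,\dots,x_\ell)$ is *singular* if the word
$$\overline{(x_1,\dots,x_\ell)}=x_1^-x_1^+\cdots x_\ell^-x_\ell^+$$
collapses, and *pseudo regular* if it does not. We write $\dim R\le\ell-1$ if every sequence of length $\ell$ is singular.

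Apart from the letters $0^+$ and $1^-$, which act as the identity, this word is the *elementary chain* $((0,x_1),(x_1,x_2),\dots,(x_\ell,1))$. So this is the definition of dimension in [CL]. In a ring, singularity means that
$$x_1^{m_1}\big(\cdots(x_\ell^{m_\ell}(1+a_\ell x_\ell)+\cdots)+a_1x_1\big)=0$$
for some $a_i\in R$ and $m_i\in\mathbb N$.

**Theorem 1.8** (Agreement of the two definitions). *Assume the compactness theorem. A sequence $(x_1,\dots,x_\ell)$ is pseudo regular if and only if there are detachable primes $P_0\subseteq\dots\subseteq P_\ell$ with $x_i\in P_i\setminus P_{i-1}$ for $1\le i\le\ell$.*

*Consequently, in classical mathematics, $\dim R\le\ell-1$ if and only if there is no chain of primes $P_0\subsetneq\dots\subsetneq P_\ell$.*

*Proof.* Apply Theorem 1.6 to the elementary chain. An increasing chain of primes is strict exactly when such $x_i$ exist. ∎

### 1.4 Saturation

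Saturation is not needed anywhere else in this note. We treat it because it is part of the statements in [CL].

**Definition 1.9.** A link $(J,U)$ is *saturated* if, for every $x\in R$,

- collapse of $(J,U\cup\{x\})$ implies $x\in J$;
- collapse of $(J\cup\{x\},U)$ implies $x\in U$.

A chain is *saturated* if its links are saturated and $J_i\subseteq J_{i+1}$, $U_{i+1}\subseteq U_i$ for $i<\ell$. It is *trivial* if every link is $(R,R)$.

A saturated link satisfies $\langle J\rangle=J$ and $\mathcal M(U)=U$. In a ring it also satisfies $J+U=U$, since $u\in\langle j,j+u\rangle$. In a lattice, the definition says that $J$ is an ideal, $U$ is a filter, and
$$x\wedge u\in J\Rightarrow x\in J,\qquad x\vee j\in U\Rightarrow x\in U\qquad(u\in U,\ j\in J).$$
So in both cases these are the saturated chains of [CL].

Say that $\mathcal C$ *forces* a condition if adding the opposite condition makes $\mathcal C$ collapse.

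**Theorem 1.10** (Saturation). *Let $\mathcal C^*$ be obtained from $\mathcal C$ by adding all the conditions it forces. Then $\mathcal C^*$ is the least saturated refinement of $\mathcal C$. Moreover, $\mathcal C$ collapses if and only if all its saturated refinements are trivial.*

*Proof.* *The chain $\mathcal C^*$ is saturated.* A collapse of $\mathcal C^*$, with or without an extra condition, uses finitely many of the forced conditions. Each of these can be removed by a cut, since its opposite already makes $\mathcal C$ collapse. So every condition forced by $\mathcal C^*$ is forced by $\mathcal C$, and is therefore in $\mathcal C^*$. By weakening, the links of $\mathcal C^*$ are saturated. The inclusions hold too: since $x^+x^-$ collapses, $x\in P_i$ forces $x\in P_{i+1}$, and $x\notin P_{i+1}$ forces $x\notin P_i$.

*It is the least one.* A refinement of $\mathcal C$ forces whatever $\mathcal C$ forces. So it suffices to show that a saturated chain $((J_k,U_k))_k$ contains every condition it forces. For any ideal $I$ we have:

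- (i) If $I\subseteq J_k$, then $I\cdot J_k^+U_k^-\subseteq J_k$. Indeed, $uz\in J_k$ with $u\in U_k$ gives $z\in J_k$.
- (ii) If $I\cdot J_k^+U_k^-$ meets $U_k$, then so does $I$. Indeed, $uu'=z+j$ with $u,u'\in U_k$ and $j\in J_k$ gives $z\in U_k$.

Suppose that adding one condition changes link $i$ into $(J',U')$ and makes the chain collapse. Applying (i) from the left shows that the ideal entering link $i$ lies in $J_i$. Applying (ii) from the right shows that the ideal leaving link $i$ meets $U_i$. Hence $\langle J'\rangle$ meets $\mathcal M(U')$. As link $i$ is saturated, it contains the opposite condition.

*The last assertion.* If $\mathcal C$ collapses, it forces every condition, so $\mathcal C^*$ and all its refinements are trivial. Conversely, if $\mathcal C^*$ is trivial then it collapses, and removing the forced conditions by cuts gives a collapse of $\mathcal C$. ∎

### 1.5 Comparison with earlier proofs

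For rings, the results come from [L], where they are proved with dynamical algebraic structures. The proof in [CL] is a joint induction on simultaneous collapse and saturation. It uses a localization for an inner link, and a quotient for the last link. Lattices receive a separate proof there.

The other route, in [CC], [CL03] and [CL, Sections 3–4], describes Joyal's lattice $\mathrm{Kr}_\ell$ by an entailment relation. It needs a cut rule for that relation and the fundamental theorem on entailment relations. Rings then require a transfer through the Zariski lattice. Theorem 1.5 replaces both routes.

The inductions on boundaries in [CLR] and [CL05] are also short. They are classical arguments for the last sentence of Theorem 1.8, and they take the existence of primes as known. They do not give constructive simultaneous collapse. Here the existence of primes is proved along the way: Krull's lemma is the case $\ell=0$ of Theorem 1.6.

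The ingredients of Theorem 1.5 are familiar. Its first step is the Rabinowitsch trick, which [CL] uses for a single link. In locale theory it corresponds to the complementarity of an open and a closed nucleus [Jo, II.2]. Carrying a product of ideals through successive boundaries is the idea behind the closed covering principle of [LQ, XIII-3]. The simplification comes from combining the two at an arbitrary position of a word.

## 2. Relative Krull dimension

Let $A\subseteq B$ be two commutative rings or two distributive lattices. Words act on the ideals of $B$. A sequence that is singular in $A$ is singular in $B$, with the same certificate.

### 2.1 Generalities

**Definition 2.1.** A word $w$ *collapses over $A$* if there is a list $a_1,\dots,a_k$ in $A$ such that
$$\{a_h\mid h\in H\}^+\ w\ \{a_h\mid h\in H'\}^-$$
collapses for every pair $(H,H')$ of complementary subsets of $\{1,\dots,k\}$. We call such a list a *witness*. We write $\dim B/A\le n$ if $\overline{(x_0,\dots,x_n)}$ collapses over $A$ for all $x_0,\dots,x_n\in B$.

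For a chain $\mathcal C$, the displayed word acts as the chain $\mathcal C_H$ obtained by adding $a_h\in P_0$ for $h\in H$ and $a_h\notin P_\ell$ for $h\in H'$. So this is Definition 5.1 of [CL]. The next theorem gives its classical meaning.

**Theorem 2.2** (Relative formal Nullstellensatz). *Assume the compactness theorem. A chain $\mathcal C$ in $B$ does not collapse over $A$ if and only if there are primes as in Theorem 1.6(a) with $P_0\cap A=\dots=P_\ell\cap A$.*

*Proof.* Given such primes and any list $a_1,\dots,a_k$ in $A$, take $H=\{h\mid a_h\in P_0\}$. By Theorem 1.6, $\mathcal C_H$ does not collapse. So no list is a witness.

Conversely, suppose that $\mathcal C$ does not collapse over $A$. Enlarge the theory $\mathcal T$ in the proof of Theorem 1.6 by the formulas $(a\in P_\ell)\to(a\in P_0)$ for $a\in A$. A model gives the required primes, so it suffices to rule out an inconsistency.

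Suppose there is one, using the new formulas for $a_1,\dots,a_k$. Fix $(H,H')$ and add to $\mathcal C_H$ the conditions of any row of the truth table. If the row falsifies a formula of $\mathcal T$, we get a collapse. Otherwise the row says $a_h\notin P_0$ and $a_h\in P_\ell$ for some $h$. Then $a_h$ lies on both sides of link $0$ (if $h\in H$) or of link $\ell$ (if $h\in H'$), and again we get a collapse. By repeated cuts every $\mathcal C_H$ collapses, contrary to the hypothesis. ∎

### 2.2 The basic inequality

This subsection is constructive and uses only weakening and cut.

**Lemma 2.3.** *Let $w_0,\dots,w_m$ be words that collapse over $A$, with witnesses $F_0,\dots,F_m$. If every sequence in $F_0\times\dots\times F_m$ is singular, then $w_0\cdots w_m$ collapses.*

*Proof.* For each $i$, insert all entries of $F_i$ just before $w_i$, and again just after it. By repeated cuts, it suffices to show that every choice of signs gives a collapse. Say that an entry of $F_i$ *jumps* if it has sign $-$ before $w_i$ and sign $+$ after it.

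- Suppose that, for some $i$, no entry of $F_i$ jumps. Then each entry has sign $+$ before $w_i$ or sign $-$ after it. Since $F_i$ is a witness, the word collapses by weakening.
- Otherwise each $F_i$ has an entry $a_i$ that jumps. The word then contains the letters $a_0^-a_0^+\cdots a_m^-a_m^+$ in this order. Since $(a_0,\dots,a_m)$ is singular, the word collapses by weakening. ∎

The case distinction inspects finitely many signs and needs no equality test.

**Theorem 2.4** (Basic inequality). *Suppose that $\dim B/A\le n$.*

1. *If $\dim A\le m$, then $\dim B\le(m+1)(n+1)-1$.*
2. *Suppose that singularity of sequences in $A$ is decidable. From a pseudo regular sequence of length $(m+1)(n+1)$ in $B$, one can construct a pseudo regular sequence of length $m+1$ in $A$.*

*Proof.* Split a sequence of length $(m+1)(n+1)$ in $B$ into $m+1$ consecutive blocks of length $n+1$. Its word is the concatenation $w_0\cdots w_m$ of the words of the blocks. Each $w_i$ collapses over $A$, with some witness $F_i$.

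1. Every sequence in $F_0\times\dots\times F_m$ is singular in $A$, hence in $B$. By Lemma 2.3, the given sequence is singular.
2. Test in $A$ the finitely many sequences of $F_0\times\dots\times F_m$. By Lemma 2.3 they are not all singular, so the tests find a pseudo regular one. ∎

### 2.3 Comparison with the other constructive approaches

Classically, the inequality is proved by counting how often the trace on $A$ changes along a chain of primes, as Seidenberg did for polynomial rings [S]. The jumps in Lemma 2.3 play the role of these changes.

The division into blocks and the use of simultaneous collapse are already in [CL]. That proof first treats $\dim A=0$ by removing the entries of a witness one at a time. It then describes, for $m=2$ and $n=3$, a second elimination that runs over the blocks. Part 2 is obtained by going through the argument again to see where it fails. Making all the cuts at once removes the nested eliminations and covers all $m$ and $n$. It also names the finite set to be searched in part 2.

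The proof in [LQ, XIII-7] is for rings and passes through the reduced zero-dimensional ring generated by $A$. No such construction is needed here.

## Annex: the compactness theorem

A *theory* is a set of propositional formulas. A *model* is an assignment of truth values to the atoms that makes all these formulas true. A theory is *inconsistent* if finitely many of its formulas, written over a finite list of atoms, have a truth table in which every row falsifies one of them.

**Compactness theorem.** *A theory that is not inconsistent has a model.*

This is the nonconstructive principle assumed in the corresponding statements of [CL]. It enters only in Theorems 1.6, 1.8 and 2.2.
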